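# A short algebraic proof of the topological recursion relations for cyclic Hodge algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shadrin defined descendants at one point for the genus expansion of the Barannikov–Kontsevich potential. He proved that they satisfy the topological recursion relations in genera 0, 1 and 2. We give a short proof directly from the axioms. All descendants are coefficients of one Gaussian average, and one integration by parts shows that this average is a cocycle. The relations then follow from an explicit chain homotopy. The proof uses neither moduli spaces of curves nor Givental's theory.

## 1. Introduction

**Known results.** Losev and Shadrin [LS] extended the Barannikov–Kontsevich potential [BK] to all genera as a sum over trivalent graphs. Shadrin [S1] added descendants at one point. His main theorem is that they satisfy the topological recursion relations (TRRs) in genera 0, 1 and 2. He also proved the string and dilaton equations and a pull-back formula. I know of three proofs of the TRRs.

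1. The proof in [S1] reduces to the origin of the phase space, using the pull-back formula and an argument from [LS]. It then treats the powers of ψ separately. The main genus 2 step is called "rather hard but straightforward", and only its result is printed.
2. Losev, Shadrin and Shneiberg [LSS] define descendants at all points, weighting graphs by intersection numbers on $\overline{\mathcal M}_{g,n}$. They prove that every tautological relation holds for this potential.
3. The simplest proof so far is Shadrin's [S2]. It obtains that potential from a topological field theory by Givental's group action. It then uses the theorem that this action preserves tautological equations [FSZ]. See [DSV] for an extension in genera 0 and 1.

The last two proofs give all tautological relations, which I do not reprove. To yield the theorem of [S1], both need intersection theory on $\overline{\mathcal M}_{g,n}$ and the genus 2 relation of Mumford and Getzler [Mu, Ge].

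**What is new.** This paper proves the theorem of [S1] in full without any of these inputs. The only outside tool is Wick's expansion of a Gaussian average into graphs. There are three steps.

- The generating series $W$ of all descendants satisfies $(uQ+G_-)W=0$ (Proposition 2).
- Hence the genus $g$ descendants are given by one formula, $J_g=S(pX_g)$, where $X_g$ is a finite sum (Corollary 4). The TRRs in genera 0 and 1 follow at once.
- In genus 2, the two Hessians that occur are induced by explicit chain maps (Lemma 6). Each term of the relation is then evaluated in one line.

All powers of ψ and all points of the phase space are treated together, and every calculation is printed. Section 7 derives the other results of [S1] in a few lines each.

**Borrowed ideas.** Summing trees into modified edges, and the homotopy of Lemma 3, go back to [BK, LS]; the lemma is an instance of homological perturbation. The use of an exponential in genus 0 is due to Losev [Lo] and Barannikov [Ba]. Proposition 2 uses the standard Batalin–Vilkovisky integration by parts (compare [CL]), and it is a one-point analogue of the closedness used in [S2]. Everything needed is proved below.

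## 2. Setting and statement

### The algebra

A cyclic Hodge algebra [S1, §2.2] is a supercommutative associative $\mathbb C$-algebra $H$ with an even functional $\int$ such that $(x,y)=\int xy$ is nondegenerate. It carries odd operators $Q$, $G=G_-$, $G_+$ and a projection $\Pi_0$ onto a subspace $H_0$.

Write $M_x$ for multiplication by $x$ and $[\,,]$ for the supercommutator. We use the following parts of the definition.

- **(A1)** $Q^2=G^2=[Q,G]=[G,G_+]=0$ and $[Q,G_+]=1-\Pi_0$. The product of $\Pi_0$ with $Q$, $G$ or $G_+$, in either order, is zero.
- **(A2)** $Q$ is skew-adjoint, and $G$, $G_+$, $\Pi_0$ are self-adjoint.
- **(A3)** $Q$ is a derivation. So is $\{x,\cdot\}:=[G,M_x]-M_{Gx}$ for every $x$; this is the 7-term relation.
- **(A4)** $\operatorname{str}(GM_x)=\frac1{12}\operatorname{str}(M_{Gx})$.

By (A3),
$$[[G,M_x],M_y]=M_{\{x,y\}},\qquad G(e^x)=\bigl(Gx+\tfrac12\{x,x\}\bigr)e^x. \tag{1}$$
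Put $P=GG_+$. It is even and self-adjoint, and $[Q,P]=-G$. Its product with $G$, $P$ or $\Pi_0$, in either order, is zero.

We take $H$ finite-dimensional. The element representing $\int$ is then a unit $\mathbf 1$. The proof uses only identities between tensor contractions, so it also applies under the alternative assumption of [S1] that all contractions considered converge.

**Signs.** As in [S1], formulas are written for even arguments. The Koszul rule supplies the signs and makes closed loops supertraces. To check an identity that is linear in the odd operators, multiply them by an odd constant and treat them as even. For two odd operators, $(AA')^*=-A'^*A^*$.

### The potential

Let $e_j$ be a homogeneous basis of $H_0$, with dual basis $e^j$. Put $E_n=\sum e_jT_{n,j}$ and $t=E_0$. Let $\sum c_\nu\otimes c^\nu$ be the inverse of the pairing on $H$, and put $[A]=\sum Ac_\nu\otimes c^\nu$ for an operator $A$.

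The series $F_{g,0}(t)$ is the sum over connected trivalent graphs of genus $g$, with weights $1/|\mathrm{Aut}|$. Vertices carry $\int xyz$, edges carry $[P]$, and leaves carry $t$.

For descendants, allow one special vertex, the *root*. It has $q\ge0$ *empty loops*, which carry $[1]$, and $m\ge0$ further half-edges, which are leaves or ends of ordinary edges. The root multiplies its inputs, so the graph has a value in $H$. Sum over all connected rooted graphs with weights
$$\frac{\hbar^g\,u^{m+3q}}{12^q\,|\mathrm{Aut}|},$$
where the genus $g$ includes the empty loops. Call the result
$$W=\sum_{g\ge0,\ n\ge-2}\hbar^gu^{n+2}\,W_{g,n}(t).$$
Shadrin's definition is
$$F_{g,n}=(E_n,W_{g,n})\qquad(n\ge1).$$
(The exponent of $1/12$ in [S1] is the number of empty loops, as the examples there show.)

Put $J_{g,n}=\Pi_0W_{g,n}$ and $J_g=\sum_n u^{n+2}J_{g,n}$. Then
$$\partial F_{g,n}/\partial T_{n,j}=(e_j,J_{g,n})\qquad\text{for all } n\ge0 .$$
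For $n=0$ this holds because differentiating $F_{g,0}$ marks a leaf, whose vertex becomes a root with $(m,q)=(2,0)$.

### The theorem

Write $\partial_v$ for the derivative in $t$ along $v$, and $\partial^2_{v,v'}$ for the Hessian evaluated on $v,v'$. Put $\partial_j=\partial_{e_j}$ and $\Box=\sum\partial^2_{e_j,e^j}$. Define
$$a*b=\partial^2_{a,b}J_{0,0},\qquad \epsilon=\Box J_{0,0},\qquad f=J_{1,0},\qquad \alpha=J_{2,0},\qquad \beta=J_{2,1}-\partial_\alpha J_{0,0}.$$

**Theorem.** *For all $n\ge0$ and $a,b\in H_0$,*
$$\partial_a\partial_bJ_{0,n+1}=\partial_{a*b}J_{0,n}, \tag{T0}$$
$$J_{1,n+1}=\partial_fJ_{0,n}+\tfrac1{24}\Box J_{0,n}, \tag{T1}$$
$$\begin{aligned}J_{2,n+2}={}&\partial_\alpha J_{0,n+1}+\partial_\beta J_{0,n}+\tfrac7{10}\,\partial^2_{f,f}J_{0,n}+\tfrac1{10}\sum_j\partial^2_{\partial_jf,\,e^j}J_{0,n}\\&-\tfrac1{240}\,\partial_\epsilon J_{1,n}+\tfrac{13}{240}\,\partial_f\Box J_{0,n}+\tfrac1{960}\,\Box^2J_{0,n}.\end{aligned} \tag{T2}$$

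Pairing these with a basis vector gives exactly the three equations of [S1, Theorem 2.5].

## 3. The generating series is a cocycle

For an operator $A$, put $\ell(A)=\sum(Ac_\nu)\,c^\nu\in H$. Equivalently, $(\ell(A),x)=\operatorname{str}(AM_x)$. Cyclicity of the supertrace gives
$$\ell(M_xA)=\ell(AM_x)=x\,\ell(A),\qquad \ell([\delta,A])=\delta\,\ell(A) \tag{2}$$
for every skew-adjoint derivation $\delta$. Put $h=\ell(1)$. Then $Qh=0$, and (A4) says that $\ell(G)=\frac1{12}Gh$.

**Lemma 1.** *We have $\{x,h\}=-2h\,Gx$, $\ GM_h+M_hG=M_{Gh}$, and $h\,Gh=0$.*

*Proof.* Apply the derivation $\{x,\cdot\}$ to $h=\sum c_\nu c^\nu$. By (2),
$$\{x,h\}=2\,\ell\bigl([G,M_x]-M_{Gx}\bigr)=-2h\,Gx .$$
Writing out the bracket gives the second identity. Applying $\ell$ to the second identity gives $\frac16h\,Gh=h\,Gh$, which is the third. ∎

**Proposition 2.** $(uQ+G)W=0$.

*Proof.* The space $L=\ker G$ contains $H_0$ and is preserved by $Q$. The bivectors $[P]$ and $[G]$ lie in $L\otimes L$. So for $A=P,G$ the operator $\Delta_A=\frac12\sum\partial_{Ac_\nu}\partial_{c^\nu}$ acts on functions of $\phi\in L$. Put
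$$I=\tfrac16\int\phi^3,\qquad \Phi=\exp\Bigl(\frac I\hbar+u\phi+\frac{\hbar u^3}{24}h\Bigr),\qquad \mathbb E(\cdot)=e^{\hbar\Delta_P}(\cdot)\big|_{\phi=t}.$$
If $\phi,t$ have weight 1 and $\hbar$ has weight 2, all sums below are finite in each weight. The $q$ empty loops of a graph contribute $h^q/(24^qq!)$. So Wick's formula reads
$$W=\mathbb E(\Phi)/\mathbb E(e^{I/\hbar}).$$

Since $[\Delta_P,\partial_{Q\phi}]=\Delta_{[Q,P]}=-\Delta_G$, we have
$$e^{\hbar\Delta_P}(\partial_{Q\phi}+\hbar\Delta_G)=\partial_{Q\phi}\,e^{\hbar\Delta_P}.$$
As $Qt=0$, it follows that $\mathbb E$ kills the image of $\partial_{Q\phi}+\hbar\Delta_G$.

By the chain rule, $(\partial_{Q\phi}+\hbar\Delta_G)\Phi$ is $\Phi$ times
$$\frac{(\phi^2,Q\phi)}{2\hbar}+\frac{(\phi^2,G(\phi^2))}{8\hbar}+\frac{(\ell(G),\phi)}2+uQ\phi+\frac u2G(\phi^2)+\frac{\hbar u^2}2\ell(G).$$
The first three terms vanish. Indeed, (A2)–(A4) and $G\phi=0$ give
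$$(\phi^2,Q\phi)=-2(\phi^2,Q\phi),\qquad 3(\phi^2,G(\phi^2))=(\phi,G(\phi^3))=0,\qquad 12(\ell(G),\phi)=(h,G\phi)=0.$$
Therefore
$$u(\partial_{Q\phi}+\hbar\Delta_G)\Phi=\Bigl(u^2Q\phi+\frac{u^2}2G(\phi^2)+\frac{\hbar u^3}{24}Gh\Bigr)\Phi=(uQ+G)\Phi .$$
The last equality follows from (1), since $Qh=0$ and $\{\phi,h\}=\{h,h\}=0$ by Lemma 1. Now apply $\mathbb E$. ∎

## 4. Summing the trees

Let $\gamma$ be the sum over trivalent rooted trees, that is, the formal solution of $\gamma=t+\frac12P(\gamma^2)$. Note that $G\gamma=0$. Put
$$M=M_\gamma,\qquad U=(1-PM)^{-1},\qquad K=UP=P+PMP+\cdots,\qquad k=\ell(K).$$

Every rooted graph arises uniquely from one without leaves by attaching trees to the root and along the ordinary edges. The trees at the root sum to $e^{u\gamma}$. The trees along an edge turn $P$ into $K$. Hence
$$W=e^{u\gamma}\sum_g\hbar^gX_g,$$
where $X_g$ is the weighted sum over the leafless rooted graphs of genus $g$, with $K$ in place of $P$.

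Such a graph has $2(g-q)-m$ trivalent vertices besides the root. So $X_0=1$ and
$$X_1=\tfrac u2Kk+\tfrac{u^2}2k+\tfrac{u^3}{24}h. \tag{3}$$
In $X_2$, the terms of degree at least 4 in $u$ have $(m,q)=(4,0),(1,1),(2,1),(0,2)$. There is one graph of each type. Their sum is $u^4Y$, where
$$Y=\tfrac18k^2+\tfrac1{48}h\,Kk+\tfrac u{48}hk+\tfrac{u^2}{1152}h^2. \tag{4}$$

Now define
$$d=Q+[G,M],\qquad \iota=U|_{H_0},\qquad p=\iota^*=\Pi_0U^*,\qquad s=UG_+U^*.$$
The operator $d=Q+\{\gamma,\cdot\}$ is a skew-adjoint derivation, and $[d,G]=0$. We have $U=1+KM$ and $U^*=1+MK$, and each term of $K$ begins and ends with $P$. Therefore
$$GK=KG=K^2=0,\quad pK=0,\quad K\iota=G\iota=0,\quad p\iota=\Pi_0\iota=1,\quad Gs=K=-sG. \tag{5}$$

**Lemma 3.** *We have*
$$e^{-uM}(uQ+G)e^{uM}=ud+G,\qquad d\iota=0,\qquad pd=0,\qquad [d,s]=1-\iota p,\qquad [d,K]=-G.$$

*Proof.* The coefficient of $\hbar^0u^2$ in Proposition 2 is $Q\gamma+\frac12G(\gamma^2)=0$. By (1), this says
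$$[Q,M]=-\tfrac12[[G,M],M].$$
Both sides commute with $M$. Expanding the conjugation in commutators now gives the first identity.

Multiplying the last display by $P$ gives $P[Q,M]=PMGM-\frac12PM^2G$. Together with $QP=PQ-G$, this yields
$$\begin{aligned}Q(1-PM)&=Q+GM-PMQ-PMGM+\tfrac12PM^2G\\&=(1-PM)\,d+\bigl(M-\tfrac12PM^2\bigr)G.\end{aligned}$$
Since $GU=G$, we get
$$U^{-1}dU=Q-\bigl(M-\tfrac12PM^2\bigr)G.$$
So $d\iota=0$, and taking adjoints gives $pd=0$. Multiply this last display on the right by $G_+$, and add the adjoint of the result:
$$U^{-1}[d,s]\,(U^*)^{-1}=1-\Pi_0-MP-PM+PM^2P=U^{-1}(U^*)^{-1}-\Pi_0 .$$
Thus $[d,s]=1-\iota p$. Finally, $[d,K]=[d,Gs]=-G(1-\iota p)=-G$. ∎

Define $S=\Pi_0e^{uM}\iota$. It is an operator on $H_0$ of the form $1+O(u)$.

**Corollary 4.** *If $(uQ+G)(e^{u\gamma}x)=0$, then $\Pi_0(e^{u\gamma}x)=S(px)$. In particular, for every $g$,*
$$J_g=S(pX_g).$$

*Proof.* Put $D=ud+G$. By Lemma 3 and (5), $Dx=0$ and $[D,s]=u(1-\iota p)$. So $u(x-\iota px)=Dsx$. This is killed by $\Pi_0e^{uM}$, because $\Pi_0e^{uM}D=\Pi_0(uQ+G)e^{uM}=0$. Proposition 2 allows us to take $x=X_g$. ∎

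## 5. Genera 0 and 1

Differentiating the definitions of $\gamma$ and $U$ gives
$$\partial_a\gamma=\iota a,\qquad \partial_a\iota=KM_{\iota a}\,\iota,\qquad \partial_aK=KM_{\iota a}K,\qquad \partial_ap=p\,M_{\iota a}K. \tag{6}$$
Since $J_0=\Pi_0e^{u\gamma}$, we get $\partial_aJ_0=uS(a)$.

The operator $uQ+G$ kills $e^{u\gamma}$ and does not depend on $t$. So it also kills
$$\partial_a\partial_be^{u\gamma}=e^{u\gamma}\bigl(uK(\iota a\cdot\iota b)+u^2\,\iota a\cdot\iota b\bigr).$$
Corollary 4 and $pK=0$ give $\partial_a\partial_bJ_0=u^2S\,p(\iota a\cdot\iota b)$. The coefficient of $u^2$ shows that $a*b=p(\iota a\cdot\iota b)$. Hence
$$\partial_a\partial_bJ_0=u^2S(a*b)=u\,\partial_{a*b}J_0. \tag{7}$$
**This proves (T0).**

The next lemma says that $\iota p$ can be erased between $d$-closed objects.

**Lemma 5.** *Let $dx=dy=0$, and let $A$ be an even operator with $[d,A]=0$. Then*
$$px*py=p(xy),\qquad pA\iota(px)=pAx,$$
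$$\sum_j(pA\iota e_j)*e^j=p\,\ell(A),\qquad \operatorname{str}(pA\iota)=\operatorname{str}A.$$

*Proof.* Put $\Pi=\iota p$. The first two identities hold because $\Pi x=x-dsx$, $d$ is a derivation, $d\Pi=0$ and $pd=0$.

The left sides of the last two are $p\,\ell(\Pi A\Pi)$ and $\operatorname{str}(\Pi A\Pi)$. We have $A-\Pi A\Pi=[d,\,sA+\Pi As]$. This commutator is killed by $\operatorname{str}$, and by (2) it is also killed by $p\,\ell$. ∎

Taking $A=1$ gives $\epsilon=ph$. By (3) and Corollary 4, $J_1=S\bigl(\frac{u^2}2pk+\frac{u^3}{24}ph\bigr)$. The coefficient of $u^2$ shows that $f=\frac12pk$. Together with (7), we have
$$\Box J_0=u^2S(\epsilon),\qquad J_1=u^2S\bigl(f+\tfrac u{24}\epsilon\bigr). \tag{8}$$
So $J_1=u\,\partial_fJ_0+\frac u{24}\Box J_0$. **This proves (T1).**

## 6. Genus 2

### Removing $S$

The series $X_2$ has no constant term in $u$. Its linear term lies in the image of $K$, so $p$ kills it. Also $S(a)=a+u\,\partial_aJ_{0,0}+O(u^2)$. Comparing the coefficients of $u^2$ and $u^3$ in $J_2=S(pX_2)$ therefore gives $pX_2=u^2\alpha+u^3\beta+u^4pY$. Hence
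$$J_2=u\,\partial_\alpha J_0+u^2\partial_\beta J_0+u^4S(pY). \tag{9}$$

By (7), $\partial_a(Sv)=S(\partial_av+u\,a*v)$ for every $H_0$-valued function $v$. Take the last five terms of (T2), drop their numerical coefficients, and replace $J_{g,n}$ by $J_g$. By (7) and (8) they become $u^2S(R_1),\dots,u^2S(R_5)$, where
$$\begin{aligned}
R_1&=f*f,\\
R_2&=\textstyle\sum_j\partial_jf*e^j,\\
R_3&=\partial_\epsilon f+u\,\epsilon*f+\tfrac u{24}\partial_\epsilon\epsilon+\tfrac{u^2}{24}\,\epsilon*\epsilon,\\
R_4&=\partial_f\epsilon+u\,\epsilon*f,\\
R_5&=\Box\epsilon+2u\textstyle\sum_j\partial_j\epsilon*e^j+u\,\partial_\epsilon\epsilon+u^2\,\epsilon*\epsilon .
\end{aligned}$$
For $R_5$, apply the Leibniz rule to $\Box(S\epsilon)$ and use $(\Box S)(a)=u^{-1}\partial_a\Box J_0=uS(\partial_a\epsilon+u\,a*\epsilon)$.

So (T2) is the coefficient of $u^{n+4}$ in (9), once we prove
$$\tfrac7{10}R_1+\tfrac1{10}R_2-\tfrac1{240}R_3+\tfrac{13}{240}R_4+\tfrac1{960}R_5=pY. \tag{10}$$

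### Two chain maps

Define a self-adjoint operator $B$ by $Bx=\ell(KM_xK)$. It consists of two parallel $K$-edges, so $[B]=[K]^2$ in the algebra $H\otimes H$. Hence $\ell(B)=k^2$. Put
$$w=Kh,\qquad \kappa=k-\tfrac1{12}w,$$
$$N=M_w-KM_h-M_hK,\qquad C=B+M_{Kk}-KM_k-M_kK+\tfrac1{12}KM_hK.$$
Differentiating $\epsilon=ph$ and $f=\frac12pk$ by (6) gives $\partial_a\epsilon=pM_w\iota a$ and $\partial_af=\frac12p(B+M_{Kk})\iota a$. Since $pK=0$ and $K\iota=0$, we can write
$$\epsilon=ph,\qquad f=\tfrac12p\kappa,\qquad \partial_a\epsilon=pN\iota a,\qquad \partial_af=\tfrac12pC\iota a. \tag{11}$$
The extra terms in $\kappa$, $N$ and $C$ are there to make them closed.

**Lemma 6.** *We have $dh=d\kappa=0$ and $[d,N]=[d,C]=0$.*

*Proof.* From $[d,K]=-G$, (2) and (5) we get
$$dh=0,\qquad dw=-Gh,\qquad dk=-\ell(G)=-\tfrac1{12}Gh,\qquad d(Kk)=-Gk.$$
So $d\kappa=0$, and $[d,N]=-M_{Gh}+GM_h+M_hG=0$ by Lemma 1.

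By (2), (1) and $GK=KG=0$,
$$([d,B]x,y)=-\operatorname{str}\bigl(K(M_xGM_y+M_yGM_x)\bigr)=\operatorname{str}(KM_{\{x,y\}})=(k,\{x,y\}).$$
This gives the first line below. The second is the Leibniz rule, and the third also uses Lemma 1:
$$\begin{aligned}
[d,B]&=M_{Gk}-GM_k-M_kG,\\
[d,\,M_{Kk}-KM_k-M_kK]&=-M_{Gk}+GM_k+M_kG+\tfrac1{12}(KM_{Gh}+M_{Gh}K),\\
[d,\,\tfrac1{12}KM_hK]&=-\tfrac1{12}(KM_{Gh}+M_{Gh}K).
\end{aligned}$$
The three lines sum to zero. ∎

### Proof of (10)

By Lemma 6, we may apply Lemma 5 to (11). With (2) and (5) this gives
$$\begin{aligned}
f*f&=\tfrac14p(\kappa^2),\qquad \epsilon*f=\tfrac12p(h\kappa),\qquad \epsilon*\epsilon=p(h^2),\\
\partial_\epsilon\epsilon&=pNh=0,\\
\partial_f\epsilon&=\tfrac12pN\kappa=\tfrac12p(w\kappa-h\,Kk),\\
\partial_\epsilon f&=\tfrac12pCh=\tfrac12p(Bh+h\,Kk-kw),\\
\textstyle\sum_j\partial_j\epsilon*e^j&=p\,\ell(N)=p(hw-2hk),\\
\textstyle\sum_j\partial_jf*e^j&=\tfrac12p\,\ell(C)=\tfrac12p\bigl(-k^2+h\,Kk+\tfrac1{12}Bh\bigr).
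\end{aligned}$$

Only $\Box\epsilon$ remains. The field $\epsilon$ is the gradient of $\Box F_{0,0}$. So $\Box\epsilon$ is the gradient of
$$\operatorname{div}\epsilon=\operatorname{str}(pN\iota)=\operatorname{str}N=(h,Kh)-2(h,k).$$
By (6), the derivative of this function along $a$ is $(w^2-2Bh,\iota a)$. Hence $\Box\epsilon=p(w^2-2Bh)$.

Substitute $\kappa=k-\frac1{12}w$. Each $R_i$ is then $p$ applied to the combination shown in its row.

| | factor in (10) | $k^2$ | $kw$ | $w^2$ | $h\,Kk$ | $Bh$ | $u\,hk$ | $u\,hw$ | $u^2h^2$ |
|---|---|---|---|---|---|---|---|---|---|
| $R_1$ | 7/10 | 1/4 | −1/24 | 1/576 | 0 | 0 | 0 | 0 | 0 |
| $R_2$ | 1/10 | −1/2 | 0 | 0 | 1/2 | 1/24 | 0 | 0 | 0 |
| $R_3$ | −1/240 | 0 | −1/2 | 0 | 1/2 | 1/2 | 1/2 | −1/24 | 1/24 |
| $R_4$ | 13/240 | 0 | 1/2 | −1/24 | −1/2 | 0 | 1/2 | −1/24 | 0 |
| $R_5$ | 1/960 | 0 | 0 | 1 | 0 | −2 | −4 | 2 | 1 |
| weighted sum | | 1/8 | 0 | 0 | 1/48 | 0 | 1/48 | 0 | 1/1152 |

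By (4), the last row is $Y$. **This proves (10), hence (T2) and the Theorem.** ∎

At $t=0$ the rows recover the values stated in [S1, §6], up to the automorphism factors of the strata used there.

## 7. The other results of [S1]

**Pull-back formula** [S1, Theorem 5.1]. Let $n\ge1$ and $x=E_n\cdot t$. The formula states that
$$\partial_tF_{g,n}=\Sigma+(Px,W_{g,n})+(\Pi_0x,W_{g,n-1}).$$
Here $\Sigma$ is the sum over the graphs of $F_{g,n}$ with a new trivalent vertex, carrying a new leaf $t$, inserted into an ordinary edge or into a leaf $t$.

The left side counts graphs with one marked leaf $t$. Those in which the marked leaf is not at the root give $\Sigma$. The others give $(x,W_{g,n-1})$. Since $Qx=0$, we have $x-\Pi_0x=QG_+x$. Proposition 2 gives $QW_{g,n-1}=-GW_{g,n}$. Therefore
$$(x-\Pi_0x,\,W_{g,n-1})=(x,\,G_+QW_{g,n-1})=(Px,\,W_{g,n}),$$
which proves the formula.

**String equation** [S1, Theorem 2.4]. Assume $\mathbf 1\in H_0$. Like the potential itself, this equation is taken to first order in the descendant variables. It states that
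$$\partial_{\mathbf 1}J_{g,n+1}=J_{g,n},\qquad \partial_{\mathbf 1}F_{g,0}=\tfrac12\delta_{g,0}\,(t,t).$$

Since $K\gamma=0$, we have $\iota\mathbf 1=\mathbf 1$. By (6), $\partial_{\mathbf 1}\gamma=\mathbf 1$ and $\partial_{\mathbf 1}K=K^2=0$. Hence $\partial_{\mathbf 1}W=uW$, which gives the first equation.

In $\partial_{\mathbf 1}F_{g,0}=\int W_{g,0}$, the root pairs its two inputs. Both lie in $\ker G$. An end of an edge lies in $\operatorname{im}G$, which is orthogonal to $\ker G$. So only the graph with two leaves at the root contributes, and it gives $\frac12(t,t)$.

**Dilaton equation** [S1, Theorem 2.4]. Again assume $\mathbf 1\in H_0$. The equation states that
$$(\mathbf 1,J_{g,1})=(\partial_t+2g-2)F_{g,0}+\tfrac1{24}\delta_{g,1}\operatorname{str}\Pi_0 .$$
The left side is $\int W_{g,1}$. The root of type $(m,q)=(0,1)$ contributes $\frac1{24}\operatorname{str}1=\frac1{24}\operatorname{str}\Pi_0$ in genus 1. Roots of type $(3,0)$ give the trivalent graphs with one marked vertex. A trivalent graph of genus $g$ with $l$ leaves has $l+2g-2$ vertices, which proves the equation.

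**The additional genus 0 equation** [S1, Theorem 2.2]. This states that $(\epsilon,\epsilon)$ does not depend on $t$. Since $dh=0$ and $d$ is skew-adjoint,
$$(\epsilon,\epsilon)=(h,\iota ph)=(h,\,h-dsh)=(h,h).$$
This also identifies the constant.
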